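\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Inverse medium problem]{A short proof of H\"older stability for an inverse medium problem with internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choulli and Triki showed that the potential $V$ in $\Delta u+Vu=0$ depends H\"older continuously on the internal data $Vu^2$ of one solution, which may change sign. We give a short self-contained proof of their interior and boundary estimates. It consists of the second derivative test at a maximum point and of a Carleman inequality obtained from a single multiplier. The data are measured in $L^1$ instead of $H^1$, and the potentials need not agree on the boundary.

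\medskip
\noindent
{\bf Mathematics subject classification:} 35R30.

\smallskip
\noindent
{\bf Key words:} Helmholtz equation, internal data, H\"older stability, maximum principle, Carleman inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^n$, $n=2,3$, is a bounded $C^2$ domain, $\Gamma$ is its boundary and $\nu$ is the outer unit normal. All functions are real valued. For $V\in L^\infty(\Omega)$, write $A_V$ for the operator $-\Delta-V$ on $L^2(\Omega)$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$.

We work in the setting of Choulli and Triki \cite{CT2}. Fix $v_0>0$, $0<k<1$, $K>0$, and a bounded potential $\overline V\ge 2v_0$ for which $A_{\overline V}$ is invertible. The admissible potentials are
\begin{align*}
\mathscr{D}_0&=\left\{V\in L^\infty(\Omega);\; \|V-\overline V\|_{L^\infty(\Omega)}\le \min\left(k/\|A_{\overline V}^{-1}\|,\,v_0\right)\right\},
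\\
\mathscr{D}_1&=\left\{V\in\mathscr{D}_0\cap C^{0,1}(\overline\Omega);\; \|V\|_{C^{0,1}(\overline\Omega)}\le K\right\}.
\end{align*}
They satisfy $v_0\le V\le V_0:=v_0+\|\overline V\|_{L^\infty(\Omega)}$.

Fix also $p>n$ and $h\in W^{2-1/p,p}(\Gamma)$, $h\not\equiv0$. For $V\in\mathscr{D}_0$, let $u_V$ solve
\[
\Delta u+Vu=0\ \text{ in }\Omega,\qquad u=h\ \text{ on }\Gamma.
\]
A Neumann series gives $\|A_V^{-1}\|\le(1-k)^{-1}\|A_{\overline V}^{-1}\|$, so the $u_V$ are bounded in $L^2(\Omega)$. The standard Dirichlet estimates \cite[Theorem 9.15 and Lemma 9.17]{GT} then bound them in $H^2(\Omega)\subset L^\infty(\Omega)$, and next in $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$:
\begin{equation}\label{apriori}
\|u_V\|_{W^{2,p}(\Omega)}\le M=M(\Omega,p,v_0,k,\overline V,h),\qquad V\in\mathscr{D}_0 .
\end{equation}

The inverse problem is to recover $V$ from
\[
I_V=Vu_V^2 .
\]
It arises in microwave imaging combined with ultrasound \cite{ACGRT}. Set $\Gamma_+=\{h\ne0\}$, and let $\mathring\Gamma_0$ be the interior of $\{h=0\}$ relative to $\Gamma$.

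\begin{theorem}\label{main}
Let $\omega$ be a set with $\overline\omega\subset\Omega\cup\Gamma_+\cup\mathring\Gamma_0$. There are $\mu=\mu(\Omega,p,v_0,k,\overline V,h,\omega)\in(0,1)$ and $C=C(\Omega,p,v_0,k,\overline V,h,K,\omega)>0$ such that
\[
\sup_\omega|V-\tilde V|\le C\left\|I_V^{1/2}-I_{\tilde V}^{1/2}\right\|_{L^1(\Omega)}^\mu,\qquad V,\tilde V\in\mathscr{D}_1 .
\]
\end{theorem}

Taking $\omega\Subset\Omega$ gives the main result of \cite{CT2}, namely Theorem 1.1 there. Taking $\omega=\Omega$ when $h$ has no zero gives Theorem 1.2 of \cite{CT2}, and the general case gives Theorem 1.4. Those three theorems have the stronger $H^1(\Omega)$ norm on the right and assume that $V=\tilde V$ on $\Gamma$. The remaining one, Theorem 1.3 of \cite{CT2}, concerns data on a subdomain. It does not hold as stated, as we show in Appendix A. All references to \cite{CT2} are to the arXiv text of December 2017.

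Triki \cite{Tr} obtained Lipschitz stability for solutions without zeros. When zeros are allowed, the closest earlier work is \cite{CT2} and Alessandrini's interior $L^1$ estimate \cite{Al}. Both first bound $V-\tilde V$ with a weight and then remove the weight. For the first step, \cite{Al} uses energy estimates on each component of $\{u_Vu_{\tilde V}\neq0\}$, and \cite{CT2} quotes a weighted $H^1$ estimate from \cite{CT1}. For the second, \cite{Al} quotes propagation of smallness, doubling inequalities and the theory of Muckenhoupt weights, while \cite{CT2} combines the frequency function with three-ball inequalities iterated along paths and cones.

We keep this plan and replace both steps. The first becomes a computation at one point, where $|u_V|-|u_{\tilde V}|$ is maximal. For the second, we show that a uniform lower bound on one ball forces a power lower bound on all small balls nearby. This statement propagates by connectedness, and it also applies at the boundary. Apart from \eqref{apriori}, we use only textbook facts on Sobolev spaces and the Laplacian. No unique continuation theorem is quoted.

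Several ingredients are borrowed. Identity \eqref{identity} appears for exact data in \cite[Section 4]{CT1}. A version for positive solutions is used in an energy estimate in \cite{Ch}, where the argument is credited to \cite{BRUZ}. That $|u_V|-|u_{\tilde V}|$ is small on the nodal sets was observed in \cite{Al}. Carleman inequalities with power weights and the accompanying cut-off argument are classical \cite{Ca,Mu,ABG}. The multiplier is that of Rellich \cite{Re}, and the sign of its boundary term on convex domains was exploited for unique continuation in \cite{AEK}. Making a boundary locally convex by inversion is a device known from \cite{FLN}. The passage from lower bounds to an interpolation inequality follows \cite{CT2}.

Section 2 proves a weighted interpolation inequality, and Section 3 proves Theorem \ref{main}. The appendix is not needed for either.

\section{A weighted interpolation inequality}

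In this section $\mathscr{S}$ is a nonempty bounded subset of $H^2(\Omega)$ whose elements satisfy, for a fixed $\Lambda>0$,
\begin{equation}\label{class}
|\Delta u|\le\Lambda|u|\ \text{ in }\Omega,\qquad u=h\ \text{ on }\Gamma .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\mathbf{d}$ for the diameter of $\Omega$, and $\Omega(x,r)=\Omega\cap B(x,r)$. Since $\Omega$ is $C^2$, there is $c_0>0$ with
\begin{equation}\label{density}
|\Omega(x,r)|\ge c_0r^n,\qquad x\in\overline\Omega,\ 0<r\le1 .
\end{equation}

\begin{lemma}\label{carleman}
Suppose that $0\in\Omega$. Let $w\in H^2(\Omega)\cap H_0^1(\Omega)$ vanish near $0$, and assume that $y\cdot\nu(y)\ge0$ on $\Gamma\cap\operatorname{supp}w$. Then
\[
2\tau\left\||y|^{-\tau}w\right\|\le\mathbf{d}^2\left\||y|^{-\tau}\Delta w\right\|,\qquad\tau>0 .
\]
\end{lemma}

\begin{proof}
Put $f=|y|^{-\tau}w$ and $Xf=y\cdot\nabla f+\frac{n-2}{2}f$. Then
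\begin{equation}\label{conj}
|y|^{-\tau}\Delta w=\Delta f+\tau^2|y|^{-2}f+2\tau|y|^{-2}Xf .
\end{equation}
By direct differentiation,
\begin{align*}
\Delta f\,Xf&=\operatorname{div}\left(Xf\,\nabla f-\tfrac12|\nabla f|^2y\right),
\\
|y|^{-2}f\,Xf&=\tfrac12\operatorname{div}\left(|y|^{-2}f^2y\right),
\\
f\,Xf&=\tfrac12\operatorname{div}\left(f^2y\right)-f^2 .
\end{align*}
On $\Gamma$ we have $f=0$ and $\nabla f=(\partial_\nu f)\nu$. The integrals of these three expressions over $\Omega$ are therefore
\[
\frac12\int_\Gamma(y\cdot\nu)(\partial_\nu f)^2dS\ge0,\qquad 0,\qquad -\|f\|^2 .
\]
The third value gives $\|f\|\le\|Xf\|$. Multiplying \eqref{conj} by $Xf$ and using the first two, we get
\[
2\tau\mathbf{d}^{-2}\|Xf\|^2\le\int_\Omega|y|^{-\tau}\Delta w\,Xf\,dy\le\left\||y|^{-\tau}\Delta w\right\|\,\|Xf\| .
\]
The lemma follows.
\end{proof}

Define
\[
m(x,r)=\inf_{u\in\mathscr{S}}\|u\|_{L^2(\Omega(x,r))}.
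\]
Call a point $x_0\in\overline\Omega$ \emph{regular} if there are $R,c,N>0$ such that
\begin{equation}\label{regular}
m(x,r)\ge cr^N,\qquad x\in\Omega(x_0,R),\ 0<r\le1 .
\end{equation}
The regular points form a relatively open subset of $\overline\Omega$. As $m$ is nondecreasing in $r$, it suffices to check \eqref{regular} for $r$ below a fixed threshold.

\begin{lemma}\label{local}
Let $x_0\in\overline\Omega$ and $R>0$. Assume that $\Omega(x_0,5R)$ is convex and that $h=0$ on $\Gamma\cap B(x_0,5R)$; both conditions hold if $B(x_0,5R)\subset\Omega$. If $m(x_0,R)>0$, then $x_0$ is regular.
\end{lemma}

\begin{proof}
Let $u\in\mathscr{S}$, $x\in\Omega(x_0,R)$, $0<r\le R$ and $\tau\ge(\Lambda+1)\mathbf{d}^2/2$. The constants $C$ below are independent of $u$, $x$, $r$ and $\tau$. Move the origin to $x$ and write $\|\cdot\|_\rho$ for the norm of $L^2(\Omega(0,\rho))$. On $\Gamma\cap B(0,4R)$ we have $u=0$ and, by convexity, $y\cdot\nu(y)\ge0$.

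Choose $\chi\in C_0^\infty(\{r/4<|y|<4R\})$ equal to $1$ for $r/2\le|y|\le3R$, with $|\nabla\chi|+|\Delta\chi|$ bounded by $Cr^{-2}$ for $|y|\le r/2$ and by $C$ for $|y|\ge3R$. Set $g=2\nabla\chi\cdot\nabla u+u\Delta\chi$, so that $|\Delta(\chi u)|\le\Lambda|\chi u|+|g|$. Lemma \ref{carleman} for $w=\chi u$ and the lower bound on $\tau$ give
\begin{equation}\label{absorb}
\left\||y|^{-\tau}\chi u\right\|\le\left\||y|^{-\tau}g\right\| .
\end{equation}

The function $g$ is supported in the two shells $r/4\le|y|\le r/2$ and $3R\le|y|\le4R$. Its $L^2$ norm on the outer shell is at most $C$. For the inner shell, take $\eta\in C_0^\infty(B(0,r))$ with $0\le\eta\le1$, $\eta=1$ on $B(0,r/2)$ and $|\nabla\eta|\le C/r$. Integration by parts gives
\[
\|\nabla u\|_{r/2}^2\le\|\nabla(\eta u)\|^2=\int_\Omega\left(|\nabla\eta|^2u^2-\eta^2u\Delta u\right)dy\le Cr^{-2}\|u\|_r^2 ,
\]
and so $\|g\|_{r/2}\le Cr^{-3}\|u\|_r$. Since $B(x_0,R)\subset B(0,2R)$, we obtain from \eqref{absorb}
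\begin{align*}
m(x_0,R)\le\|u\|_{2R}&\le\|u\|_r+(2R)^\tau\left\||y|^{-\tau}\chi u\right\|
\\
&\le C(8R/r)^\tau r^{-3}\|u\|_r+C(2/3)^\tau .
\end{align*}
Now fix $\tau$ so large that the last term is at most $m(x_0,R)/2$. Then $\|u\|_r\ge cr^{\tau+3}$, with $c>0$ and $\tau$ independent of $u$, $x$ and $r$.
\end{proof}

\begin{lemma}\label{global}
Every point of $\Omega\cup\Gamma_+\cup\mathring\Gamma_0$ is regular.
\end{lemma}

\begin{proof}
\emph{Points of $\Gamma_+$.} The family $\mathscr{S}$ is equicontinuous, since $H^2(\Omega)$ embeds in $C^{0,1/2}(\overline\Omega)$. If $h(x_0)\ne0$, then $|u|\ge|h(x_0)|/2$ in a neighborhood of $x_0$ independent of $u\in\mathscr{S}$. By \eqref{density}, $x_0$ is regular.

\emph{Points of $\Omega$.} The set $G$ of regular points in $\Omega$ is open, and it is nonempty because $\Gamma_+\ne\emptyset$. Let $x_0\in\Omega\cap\overline G$ and choose $R$ with $B(x_0,5R)\subset\Omega$. The ball $B(x_0,R)$ contains a small ball centered in $G$, so $m(x_0,R)>0$. By Lemma \ref{local}, $x_0\in G$. As $\Omega$ is connected, $G=\Omega$.

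This already covers the cases $\omega\Subset\Omega$ and $\Gamma_+=\Gamma$ of Theorem \ref{main}.

\emph{Points of $\mathring\Gamma_0$.} Let $x_0\in\mathring\Gamma_0$ and take an exterior ball touching $\Gamma$ at $x_0$. After a similarity, this ball is $B(0,1)$ and $x_0=-e_n$. The inversion $Tx=x/|x|^2$ fixes $x_0$ and maps $\Omega$ onto a $C^2$ domain $\Omega^*\subset B(0,1)$ with $0\notin\overline{\Omega^*}$. Near $x_0$ we have $\Omega^*=\{x_n>\varphi(x')\}$, where $\varphi$ is $C^2$ and $\varphi(x')\ge-\sqrt{1-|x'|^2}$, with equality at $x'=0$. Hence $D^2\varphi(0)\ge\mathrm{Id}$, and $\Omega^*\cap B(x_0,5R)$ is convex for small $R$.

The Kelvin transforms $u^*(x)=|x|^{2-n}u(Tx)$, $u\in\mathscr{S}$, form a bounded subset $\mathscr{S}^*$ of $H^2(\Omega^*)$. They have a common trace, which vanishes near $x_0$. As $\Delta u^*(x)=|x|^{-n-2}(\Delta u)(Tx)$, they satisfy $|\Delta u^*|\le\Lambda^*|u^*|$ with a fixed $\Lambda^*$. The map $T:\overline\Omega\to\overline{\Omega^*}$ is bi-Lipschitz, so $x$ is regular for $\mathscr{S}$ exactly when $Tx$ is regular for $\mathscr{S}^*$. In particular, all points of $\Omega^*$ are regular for $\mathscr{S}^*$, so the corresponding infimum $m^*(x_0,R)$ is positive for every $R>0$. Lemma \ref{local}, applied to $\mathscr{S}^*$ with $R$ small, shows that $x_0$ is regular.
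\end{proof}

\begin{proposition}\label{interpolation}
Let $\overline\omega\subset\Omega\cup\Gamma_+\cup\mathring\Gamma_0$. There are $C,N>0$, depending only on $\Omega$, $\mathscr{S}$ and $\omega$, such that for all $u\in\mathscr{S}$ and $f\in C^{0,1}(\overline\Omega)$,
\[
\sup_\omega|f|\le r\operatorname{Lip}(f)+Cr^{-N}\|fu\|,\qquad0<r\le1 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{global} and compactness, there are an open set $U\supset\overline\omega$ and $c,N>0$ such that $m(x,r)\ge cr^N$ for $x\in U\cap\Omega$ and $0<r\le1$. For such $x$ and $r$,
\[
|f(x)|\,|u(y)|\le r\operatorname{Lip}(f)|u(y)|+|f(y)u(y)|,\qquad y\in\Omega(x,r).
\]
Take the norm in $L^2(\Omega(x,r))$ with respect to $y$ and divide by $\|u\|_{L^2(\Omega(x,r))}\ge cr^N$. This bounds $|f|$ on $U\cap\Omega$, and hence on $\omega$ by continuity.
\end{proof}

\section{Proof of the main result}

Let $V,\tilde V\in\mathscr{D}_1$, and put
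\[
u=u_V,\quad\tilde u=u_{\tilde V},\quad a=V^{1/2},\quad b=\tilde V^{1/2},\quad F=I_V^{1/2}-I_{\tilde V}^{1/2}=a|u|-b|\tilde u| .
\]
Since $\Delta u$ and $\Delta\tilde u$ are Lipschitz, $u$ and $\tilde u$ belong to $C^2(\Omega)$.

\begin{lemma}\label{maximum}
With $C=C(v_0,V_0)$, we have
\[
\big\||u|-|\tilde u|\big\|_{L^\infty(\Omega)}\le2v_0^{-1/2}\|F\|_{L^\infty(\Omega)},\qquad\|(V-\tilde V)u\|_{L^\infty(\Omega)}\le C\|F\|_{L^\infty(\Omega)} .
\]
\end{lemma}

\begin{proof}
The function $d=|u|-|\tilde u|$ vanishes on $\Gamma$. Suppose that its maximum is positive, attained at $x\in\Omega$. Then $u(x)\ne0$. If $\tilde u(x)=0$, then $d=F/a$ at $x$. Otherwise $d$ is $C^2$ near $x$, and at that point
\begin{equation}\label{identity}
0\le-\Delta d=a^2|u|-b^2|\tilde u|=(a+b)F-ab\,d .
\end{equation}
In both cases $d(x)\le(1/a+1/b)|F|(x)\le2v_0^{-1/2}\|F\|_{L^\infty(\Omega)}$. Exchanging $V$ and $\tilde V$ gives the same bound for $-d$, which proves the first inequality. The second follows from it, because
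\[
(V-\tilde V)|u|=(a+b)(F-bd).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{apriori}, the family $\mathscr{S}=\{u_V;\;V\in\mathscr{D}_0\}$ is bounded in $H^2(\Omega)$, and it satisfies \eqref{class} with $\Lambda=V_0$. Proposition \ref{interpolation} for $f=V-\tilde V$ and Lemma \ref{maximum} give
\begin{equation}\label{almost}
\sup_\omega|V-\tilde V|\le C\left(r+r^{-N}\|F\|_{L^\infty(\Omega)}\right),\qquad0<r\le1,
\end{equation}
where $N$ does not depend on $K$.

Let $\delta=\|F\|_{L^1(\Omega)}$. If $\delta=0$, let $r\to0$ in \eqref{almost}. If $\delta>1$, the theorem follows from $|V-\tilde V|\le V_0$. Assume then that $0<\delta\le1$. By \eqref{apriori} and the bounds on $V$ and $\tilde V$, we have $\operatorname{Lip}(F)\le C$. Average $|F(x)|\le Cs+|F(y)|$ over $y\in\Omega(x,s)$, with $s=\delta^{1/(n+1)}$. In view of \eqref{density}, this gives
\[
\|F\|_{L^\infty(\Omega)}\le C(s+s^{-n}\delta)=2Cs .
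\]
The choice $r=s^{1/(N+1)}$ in \eqref{almost} proves the theorem, with $\mu=\frac{1}{(n+1)(N+1)}$.
\end{proof}

\appendix
\section{Data on a subdomain}

Let $\tilde\Omega\subset\Omega$ be a $C^2$ domain such that $\tilde\gamma=\partial\tilde\Omega\cap\Gamma$ has nonempty interior in $\Gamma$. Let $\omega\Subset\tilde\Omega$, and suppose that $h$ has no zero. Theorem 1.3 of \cite{CT2} asserts that
\begin{equation}\label{false}
\|V-\tilde V\|_{L^\infty(\omega)}\le C\left\|I_V^{1/2}-I_{\tilde V}^{1/2}\right\|_{H^1(\tilde\Omega)}^\mu
\end{equation}
for all $V,\tilde V\in\mathscr{D}_1$ with $V=\tilde V$ on $\Gamma$ and $\nabla V=\nabla\tilde V$ on $\tilde\gamma$. The following example shows that this fails. The reason is that a condition on the gradient at the boundary is lost in limits of uniformly Lipschitz functions.

Take $\Omega=B(0,1)$, $\tilde\Omega=\{1/2<|x|<1\}$, $h=1$, $V=\overline V=1$, $v_0=k=1/2$ and $K=2$. Then $\mathscr{D}_1$ contains a neighborhood of $1$ in $C^1(\overline\Omega)$, and $u=u_V$ is smooth, radial and positive. For small $t\neq0$, let $z_t(\rho)$, $\rho=|x|\in[1/4,1]$, solve
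\[
z''+\frac{n-1}{\rho}z'=-\frac{u^2}{z},\qquad z(1)=1,\quad z'(1)=u'(1)+t .
\]
For $t=0$ the solution is $u$, so $z_t\to u$ in $C^3([1/4,1])$ as $t\to0$. Choose a smooth $\chi$ equal to $0$ for $|x|\le1/3$ and to $1$ for $|x|\ge1/2$, and set
\[
v=u+\chi(z_t-u),\qquad W=-\Delta v/v .
\]
As $t\to0$, $W\to1$ in $C^1(\overline\Omega)$. For small $t$ we thus have $W\in\mathscr{D}_1$, $u_W=v>0$, and $I_W=u^2=I_V$ in $\tilde\Omega$. Since $W=u^2/z_t^2$ in $\tilde\Omega$, we have $W=1$ and $\partial_\nu W=-2t\ne0$ on $\Gamma$. Hence $W\not\equiv1$ on some ball $\omega\Subset\tilde\Omega$.

Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and define
\[
W_j=1+\zeta\big(j(1-|x|)\big)(W-1),\qquad j\ge4 .
\]
Because $W=1$ on $\Gamma$, we have $\|W_j-1\|_{C^1}\le C\|W-1\|_{C^1}$ uniformly in $j$. Fix $t$ so small that all the $W_j$ lie in $\mathscr{D}_1$. Each $W_j$ equals $V$ near $\Gamma$, so both boundary hypotheses hold for the pair $(V,W_j)$.

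The differences $W_j-W$ are bounded in $C^1(\overline\Omega)$ and supported in $\{|x|\ge1-2/j\}$. They therefore tend to $0$ uniformly and in $H^1(\Omega)$. Also $u_{W_j}-v=A_{W_j}^{-1}\big((W_j-W)v\big)\to0$ in $H^2(\Omega)$. Consequently $I_{W_j}^{1/2}\to I_W^{1/2}=I_V^{1/2}$ in $H^1(\tilde\Omega)$. For $\tilde V=W_j$, the right side of \eqref{false} thus tends to $0$, while the left side equals $\|1-W\|_{L^\infty(\omega)}>0$ for all large $j$.

\end{document}
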